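\documentclass[a4paper, oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\brk}[1]{\langle#1\rangle}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\id}{\mathrm{id}}

\begin{document}

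\title[Galois conjugates and the values of local volumes]{Galois conjugates and the volumes of klt singularities and Sasaki-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine in every dimension which real numbers are local volumes of klt singularities, up to rational factors.
In dimension three they are exactly the positive algebraic numbers having no other positive Galois conjugate, and in dimension at least four all positive algebraic numbers occur.
In particular, the volume of a Sasaki-Einstein five-manifold divided by $\pi^3$ has no other positive conjugate.
We also construct infinitely many irregular Sasaki-Einstein seven-manifolds whose volumes are rational multiples of the volume of the round sphere, contrary to a prediction of Martelli, Sparks, and Yau.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect:intro}

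A well-known theorem of Martelli, Sparks, and Yau~\cite{MSY2} says that for a compact Sasaki-Einstein manifold $L$ of dimension $2n-1$, the ratio
\[
a(L):=\Vol(L)/\Vol(S^{2n-1})
\]
is an algebraic number.
The reason is that $a(L)$ is the minimum of a rational function with rational coefficients.
Li~\cite{Li} extended this minimization problem to an arbitrary Kawamata log terminal (klt) singularity $x\in(X,\Delta)$.
The resulting invariant $\hvol(x,X,\Delta)$ is called the local volume, and it equals $n^na(L)$ at the vertex of the cone over $L$.
Its basic theory is due to Li-Liu~\cite{LL}, Blum~\cite{Blu}, Li-Xu~\cite{LX}, Xu~\cite{Xu}, and Xu-Zhuang~\cite{XZ1}, \cite{XZ2}, among others, and it implies that every local volume is algebraic, cf.\ also Donaldson-Sun~\cite{DS}.

This leads to the problem of deciding which algebraic numbers arise.
Let $\rank(L)$ denote the dimension of the torus generated by the Reeb flow.
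If $\rank(L)=1$, then $L$ is called quasi-regular, and $a(L)$ is rational.
Otherwise $L$ is called irregular. The first such examples, found by Gauntlett-Martelli-Sparks-Waldram~\cite{GMSW1}, have quadratic irrational $a(L)$.
Martelli, Sparks, and Yau~\cite[(1.19)]{MSY2} conjectured that
\begin{equation}\label{eqn:MSY}
[\Q(a(L)):\Q]=(n-1)^{\rank(L)-1}.
\end{equation}
For $n\geq 3$ this predicts in particular that $a(L)$ is rational only if $L$ is quasi-regular.
Many toric volumes were computed by He-Seong-Yau~\cite{HSY}, and the algebraic degree of the toric minimization problem was studied by Pavlov-Telen~\cite{PT}.
The recent preprint~\cite{Deg} shows that \eqref{eqn:MSY} is false: there is a five-manifold of rank two and degree three, and the degree is unbounded among toric five-manifolds of rank three.
It also determines the largest possible degree for simply connected toric five-manifolds with given second Betti number.

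These results, however, concern the degree of the volume.
To our knowledge, it was not known whether a prescribed algebraic number, or even a prescribed number field, can occur, nor whether an irregular manifold can have rational $a(L)$.
Here we answer the first question for klt singularities and the second for Sasaki-Einstein manifolds.

\subsection{Values of the volumes}

Let $\mcV_n\subset\R_{>0}$ be the set of local volumes of $n$-dimensional klt singularities.
We describe this set up to rational factors. More precisely, we prove that
\begin{equation}\label{eqn:main}
\Q_{>0}\cdot\mcV_n=
\begin{cases}
\Q_{>0} & \text{if } n\leq 2,\\
\{\alpha\in\overline{\Q}\cap\R_{>0}\mid \text{every other real conjugate of $\alpha$ is negative}\} & \text{if } n=3,\\
\overline{\Q}\cap\R_{>0} & \text{if } n\geq 4,
\end{cases}
\end{equation}
cf.\ Theorem \ref{thm:main}. The first line is well known and is included for completeness.
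For instance, a rational multiple of $1+\sqrt2$ is the local volume of a threefold singularity, whereas rational multiples of $2+\sqrt2$ first appear in dimension four.
For $n\geq3$, Gorenstein toric singularities suffice to realize all the classes in \eqref{eqn:main}.
It follows that every real number field is generated by the local volume of a toric threefold (Corollary \ref{cor:fields}).

The restriction in dimension three holds for all klt singularities, toric or not, and so it applies to $a(L)$ for every Sasaki-Einstein five-manifold.
We also show that $a(L)$ is irrational for every five-manifold of rank two (Corollary \ref{cor:five}).
This fails in the next dimension.
In Theorem \ref{thm:seven} we construct infinitely many smooth irregular Sasaki-Einstein seven-manifolds of rank two with $a(L)\in\Q$.
One of them has Reeb vector defined over $\Q(\sqrt{14665})$, and
\[
a(L)=\frac{5^5\cdot47^6}{2^8\cdot3^3\cdot(13\cdot31\cdot67\cdot191\cdot239)^2}.
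\]

The proofs rest on the fact that the conjugates of the volume are critical values of the volume function, taken at points outside the Reeb cone.
In dimension three, the restriction of this function to a line meeting the Reeb cone is an elementary factor times a sum $\sum_j\mu_j/(u-c_j)$ with $\mu_j>0$, and this controls the other critical values.
Conversely, for suitable toric singularities the volume function is linear in the weights $\mu_j$.
Prescribing a critical point and a critical value in a number field is then a system of linear equations over $\Q$, and the difficulty is to find a positive solution.
For this we use the classical duality argument for moment problems, cf.~\cite{KN}, after moving all the conjugates of the critical point close to the real axis.
We note that algebraic numbers with no other positive conjugate also appear in another positivity problem, studied by Handelman~\cite{Han}.

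\subsection{Structure of the paper}

Section \ref{sect:prelim} collects the known facts on cones and local volumes that we use.
In Section \ref{sect:three} we study the critical values of the volume function in dimension three, and obtain the restriction on the conjugates.
Section \ref{sect:constr}, which is independent of Section \ref{sect:three}, constructs cones with prescribed minimum.
The two are combined in Section \ref{sect:values}, where we prove \eqref{eqn:main} and then turn to Sasaki-Einstein manifolds.

\section{Preliminaries}\label{sect:prelim}

\noindent
\textbf{Convention.}
\begin{itemize}
\item Varieties are defined over $\C$. A \textit{klt singularity} $x\in(X,\Delta)$ is a closed point of a klt pair whose boundary $\Delta$ is an effective $\Q$-divisor. We omit $\Delta$ when it is zero.
\item Sasaki-Einstein manifolds are smooth, compact, and connected.
\item A \textit{real number field} is a subfield $K\subset\R$ of finite degree over $\Q$. The inclusion $K\hookrightarrow\R$ is denoted by $\id$.
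\item A \textit{cone} in $\R^n$ is an $n$-dimensional closed convex polyhedral cone which contains no line. It is \textit{rational} if it is generated by vectors in $\Q^n$.
\item We write $\brk{\ ,\ }$ for the standard pairing, and $\covol(N)$ for the covolume of a lattice $N\subset\R^n$.
\end{itemize}

\subsection{The volume function of a cone}

For a cone $\Sigma\subset\R^n$, let $\Sigma^+$ denote the interior of its dual cone, and put
\[
V_\Sigma(\xi):=\int_\Sigma e^{-\brk{m,\xi}}\,dm,\qquad \xi\in\Sigma^+.
\]
If $\Sigma$ is generated by a basis $w_1,\dots,w_n$ of $\R^n$, then
\begin{equation}\label{eqn:simplex}
V_\Sigma(\xi)=\frac{|\det(w_1,\dots,w_n)|}{\brk{w_1,\xi}\cdots\brk{w_n,\xi}}.
\end{equation}
By triangulation, $V_\Sigma$ is always a rational function, homogeneous of degree $-n$.
For $\gamma$ in the interior of $\Sigma$, set
\[
H_\gamma:=\{\xi\mid\brk{\gamma,\xi}=1\},\qquad
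\nu(\Sigma,\gamma):=\inf_{\xi\in\Sigma^+\cap H_\gamma}V_\Sigma(\xi).
\]
A point at which this infimum is attained is called a \textit{minimizer} of $(\Sigma,\gamma)$.

\begin{lem}\label{lem:convex}
\begin{enumerate}
\item The Hessian of $V_\Sigma$ is positive definite on $\Sigma^+$. In particular, a critical point of $V_\Sigma$ on $\Sigma^+\cap H_\gamma$ is the unique minimizer.
\item Suppose that $\gamma=(1,1,0,\dots,0)$, that $\Sigma$ is stable under the sign change of each of the last $n-2$ coordinates, and that $(u,1,0,\dots,0)\in\Sigma^+$ for all $u>0$. Put
\[
\Phi(u):=(u+1)^nV_\Sigma(u,1,0,\dots,0).
\]
If $\theta>0$ and $\Phi'(\theta)=0$, then $(\theta,1,0,\dots,0)/(\theta+1)$ is the minimizer, and $\nu(\Sigma,\gamma)=\Phi(\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The second derivative in a direction $\zeta\neq0$ is $\int_\Sigma\brk{m,\zeta}^2e^{-\brk{m,\xi}}\,dm>0$.

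(2) By homogeneity, $\Phi(u)$ is the value of $V_\Sigma$ at $(u,1,0,\dots,0)/(u+1)\in H_\gamma$.
The last $n-2$ partial derivatives vanish at these points by symmetry. Hence (1) applies at $u=\theta$.
\end{proof}

\subsection{Review on local volumes}

Let $x\in(X,\Delta)$ be an $n$-dimensional klt singularity.
For a real valuation $v$ centered at $x$, let $A(v)$ be its log discrepancy, and let
\[
\vol(v):=\lim_{k\to\infty}\frac{n!}{k^n}\dim_\C\big(\mathcal{O}_{X,x}/\{f\mid v(f)\geq k\}\big).
\]
The \textit{local volume} $\hvol(x,X,\Delta)$ is the infimum of $A(v)^n\vol(v)$ over all such $v$ with $A(v)<\infty$.
We use the following part of the stable degeneration theorem, see also the survey \cite{Zh}.

\begin{thm}[\cite{Blu}, \cite{LX}, \cite{Xu}, \cite{XZ1}, \cite{XZ2}]\label{thm:SD}
There is a unique valuation $v$ centered at $x$ such that $A(v)=1$ and $\vol(v)=\hvol(x,X,\Delta)$. It has the following properties.
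\begin{enumerate}
\item Its value group $M$ is free of rank $r\leq n$. The associated graded ring $R=\bigoplus_{m\in M}R_m$ is a finitely generated normal domain of dimension $n$, with $R_0=\C$.
\item For $\eta$ in the Reeb cone $\{\eta\in\operatorname{Hom}(M,\R)\mid\brk{m,\eta}>0\text{ if }m\neq0\text{ and }R_m\neq0\}$, put
\[
F(\eta):=\lim_{k\to\infty}\frac{n!}{k^n}\sum_{\brk{m,\eta}<k}\dim R_m.
\]
Let $\xi$ be the element of the Reeb cone given by the inclusion $M\subset\R$. Then $F(\xi)=\hvol(x,X,\Delta)$. Moreover, there is $\gamma\in M\otimes\Q$ such that $\xi\in H_\gamma$ and $\xi$ minimizes $F$ on the intersection of $H_\gamma$ with the Reeb cone.
\end{enumerate}
\end{thm}

Here $\gamma$ is the log discrepancy function of the K-semistable log Fano cone $\operatorname{Spec}R$, which is linear on the Reeb cone.

\begin{dfn}
We call $r$ the \textit{rank} of the singularity. Its \textit{value field} is the subfield of $\R$ generated by $M$, i.e., by the coordinates of $\xi$ under an identification $M\simeq\Z^r$.
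\end{dfn}

Since $\brk{\gamma,\xi}=1$, the rank is one if and only if the value field is $\Q$.
The next lemma is known, cf.\ \cite{MSY2}, \cite{DS}, and we recall its short proof.

\begin{lem}\label{lem:alg}
\begin{enumerate}
\item The function $F$ is a quotient of polynomials with rational coefficients, whose denominator has no zero on the Reeb cone.
\item The local volume is algebraic. It is rational if $r=1$ or $n\leq2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $m_1,\dots,m_l\neq0$ be the degrees of homogeneous generators of $R$.
The Hilbert series $\sum_m(\dim R_m)e^{-t\brk{m,\eta}}$ is a finite integral combination of the functions $e^{-t\brk{m,\eta}}$, divided by $\prod_j(1-e^{-t\brk{m_j,\eta}})$.
It is asymptotic to $F(\eta)t^{-n}$ as $t\to+0$.
Expanding in $t$, we see that $F(\eta)\prod_j\brk{m_j,\eta}$ is a polynomial over $\Q$.

(2) By (1), the minimum $F(\xi)$ is definable over $\Q$ in the ordered field $\R$, so it is algebraic by the Tarski-Seidenberg theorem.
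If $r=1$, then $\xi$ is rational, and so is $F(\xi)$.
If $r=n=2$, then $\operatorname{Spec}R$ is a toric surface and $F$ is of the form \eqref{eqn:simplex}.
In this case $\xi$ is the unique critical point of a quadratic polynomial over $\Q$ on the line $H_\gamma$, so it would be rational. Hence $n\leq2$ implies $r=1$.
\end{proof}

The relation to Sasaki-Einstein manifolds is as follows.

\begin{thm}\label{thm:SE}
Let $n\geq2$.
\begin{enumerate}
\item \textup{(\cite{vC}, \cite{CS}, \cite{LL}, \cite{LX})} The metric cone over a Sasaki-Einstein manifold $L$ of dimension $2n-1$ is an affine variety $X$ whose vertex $x$ is a klt singularity. Its rank is $\rank(L)$, and $\hvol(x,X)=n^na(L)$.
\item \textup{(\cite{FOW})} Every Gorenstein affine toric variety which has a torus fixed point and is smooth away from this point arises in this way.
\end{enumerate}
\end{thm}

\subsection{Toric singularities}\label{subsect:toric}

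Let $\Sigma\subset\R^n$ be a rational cone, and let $\gamma\in\Q^n$ lie in its interior.
Let $v_1,\dots,v_l\in\Q^n$ be the inward normals of the facets of $\Sigma$, scaled so that $\brk{\gamma,v_i}=1$.
We say that a lattice $N\subset\Q^n$ is \textit{adapted} if it contains all the $v_i$ and $\brk{\gamma,N}\subset\Z$.
Then the $v_i$ are primitive in $N$, and therefore
\[
X_N:=\operatorname{Spec}\C[\Sigma\cap N^*]
\]
is Gorenstein and klt, where $N^*$ is the dual lattice. Let $x$ be its torus fixed point.

The torus invariant valuations centered at $x$ are the weight valuations $\wt_\xi$ with $\xi\in\Sigma^+$.
They satisfy $A(\wt_\xi)=\brk{\gamma,\xi}$ and $\vol(\wt_\xi)=\covol(N)V_\Sigma(\xi)$.
The valuation in Theorem \ref{thm:SD} is torus invariant because it is unique. We thus have the standard formula
\begin{equation}\label{eqn:toric}
\hvol(x,X_N)=\covol(N)\,\nu(\Sigma,\gamma),
\end{equation}
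cf.\ \cite{MSY1}, \cite{Blu}.
The value field is generated by the coordinates of the minimizer of $(\Sigma,\gamma)$, and the rank is the dimension of their $\Q$-span.

\begin{lem}\label{lem:lattice}
Let $n\geq2$, and let $\alpha\in\Q_{>0}\cdot\nu(\Sigma,\gamma)$.
Then for every sufficiently divisible integer $k>0$, there is an adapted lattice $N$ such that $\hvol(x,X_N)=\alpha/k$.
\end{lem}

\begin{proof}
The lattice $N_0$ generated by the $v_i$ is adapted, and $N_0=\Z v_1\oplus(N_0\cap\gamma^\perp)$.
By enlarging the second summand, we obtain an adapted lattice containing $N_0$ with any given index.
By \eqref{eqn:toric}, we have $\hvol(x,X_{N_0})=k_1\alpha/k_2$ for some positive integers $k_1,k_2$.
If $k_2$ divides $k$, we take the index to be $kk_1/k_2$.
\end{proof}

\section{Critical values in dimension three}\label{sect:three}

In this section we prove the restriction on the conjugates of a three-dimensional local volume.
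We first treat the volume function of a cone, and then reduce the general case to it.

\subsection{Restriction to a line}

Let $\Sigma\subset\R^3$ be a cone, let $\xi\in\Sigma^+$, and let $\zeta\in\R^3$ be a vector not proportional to $\xi$.
We consider the rational function
\[
f(t):=V_\Sigma(\xi-t\zeta).
\]
Let $[a,b]$ be the image of the polygon $B:=\{m\in\Sigma\mid\brk{m,\xi}=1\}$ under $m\mapsto\brk{m,\zeta}$. Then $a<b$.

\begin{lem}\label{lem:stieltjes}
\begin{enumerate}
\item There are distinct $c_1,\dots,c_l\in[a,b]$ and $\mu_1,\dots,\mu_l>0$, with $l\geq1$, such that
\[
f(t)=\frac{1}{(1-at)(1-bt)}\sum_{j=1}^l\frac{\mu_j}{1-c_jt}.
\]
\item If $f'(0)=0$, then $a<0<b$, and $f$ is strictly convex on $(1/a,1/b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Integrating first along the rays of $\Sigma$, we get
\begin{equation}\label{eqn:chord}
f(t)=\int_a^b\frac{h(s)}{(1-st)^3}\,ds\qquad\text{if }at<1\text{ and }bt<1,
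\end{equation}
where $h(s)$ is a positive constant times the length of the chord $\{m\in B\mid\brk{m,\zeta}=s\}$.
The function $h$ is non-zero, non-negative, concave, and piecewise linear.
Since $f'(0)=3\int_a^bsh(s)\,ds$, assertion (2) follows from \eqref{eqn:chord}.

For $c\in[a,b]$, let $h_c$ be the function on $[a,b]$ such that the region under its graph is the triangle with vertices $(a,0)$, $(b,0)$, $(c,1)$.
By concavity, each corner $c\in(a,b)$ of $h$ is removed by subtracting a positive multiple of $h_c$.
What remains is the affine function $h(a)h_a+h(b)h_b$.
Thus $h$ is a positive combination of finitely many $h_c$.
Formula \eqref{eqn:simplex} for the cone over the triangle gives
\[
\int_a^b\frac{h_c(s)}{(1-st)^3}\,ds=\frac{b-a}{2(1-at)(1-bt)(1-ct)},
\]
and (1) follows.
\end{proof}

\begin{prop}\label{prop:crit}
Assume that $f'(0)=0$. Let $t_0\in\C\setminus\{0\}$ be a point at which $f$ is regular and $f'(t_0)=0$.
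\begin{enumerate}
\item If $t_0$ is real, then $f(t_0)<0$.
\item In any case, we have $f(t_0)\neq f(0)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $y:=f(t_0)$ and $u_0:=1/t_0$. By Lemma \ref{lem:stieltjes} (1), we have
\[
G(u):=\frac{(u-a)(u-b)}{u^3}\big(f(1/u)-y\big)=\sum_{j=1}^l\frac{\mu_j}{u-c_j}-y\,\frac{(u-a)(u-b)}{u^3}.
\]
The first expression shows that $G$ has a zero of order at least two at $u_0$. In particular, $u_0$ is none of the $c_j$.

(1) Suppose that $t_0$ is real and $y\geq0$. We have
\[
G'(u)=-\sum_{j=1}^l\frac{\mu_j}{(u-c_j)^2}-y\,\frac{p(u)}{u^4},\qquad p(u):=-u^2+2(a+b)u-3ab.
\]
The polynomial $p$ is concave, and $p(a)=a(a-b)>0$, $p(b)=b(b-a)>0$.
Hence $G'<0$ at every point of $[a,b]$ other than $0,c_1,\dots,c_l$.
It follows that $u_0\notin[a,b]$, i.e., $t_0\in(1/a,1/b)$.
Then $f$ has two critical points in this interval, contradicting Lemma \ref{lem:stieltjes} (2).

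(2) Suppose that $y=f(0)$, so that $y>0$. Let $k$ be the number of non-zero $c_j$.
The poles of $G$ are these $k$ points, which are simple poles with positive residues, and the point $0$, where the leading term is $-yab/u^3$ with $-yab>0$.
Thus $G$ has degree $k+3$.
At each of its $k+1$ poles it tends to $-\infty$ from the left and to $+\infty$ from the right, so it has at least $k$ distinct real zeros.
Moreover, $G$ vanishes to order at least three at $\infty$, because $f(t)-y=O(t^2)$ at $t=0$.
This accounts for all the zeros of $G$. Hence its finite zeros are simple, which is a contradiction.
\end{proof}

\subsection{Conjugates of the local volume}

Now let $x\in(X,\Delta)$ be a three-dimensional klt singularity.
We use the notation of Theorem \ref{thm:SD}, and identify $M$ with $\Z^r$.

\begin{lem}\label{lem:polyhedral}
Suppose that $r\geq2$. Then there are a cone $\Sigma\subset\R^3$ and an injective linear map $\iota:\R^r\to\R^3$ such that $\iota$ maps the Reeb cone into $\Sigma^+$ and $F=V_\Sigma\circ\iota$.
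\end{lem}

\begin{proof}
Let $\omega\subset\R^r$ be the cone generated by the $m$ with $R_m\neq0$.
If $r=3$, then $\operatorname{Spec}R$ is a normal toric variety, and we take $\Sigma=\omega$ and $\iota$ the identity.

Suppose that $r=2$.
By \cite[Theorem 3.4]{AH}, there are a smooth curve $Y$, points $P_1,\dots,P_k\in Y$, and concave, positively homogeneous, piecewise linear functions $d_1,\dots,d_k$ on $\omega$ such that
\[
R_m\simeq H^0\Big(Y,\mathcal{O}_Y\Big(\sum_i\lfloor d_i(m)\rfloor P_i\Big)\Big),\qquad m\in\omega\cap M,
\]
and such that $\sum_id_i(m)P_i$ is big for $m$ in the interior of $\omega$.
The curve $Y$ is projective since $R_0=\C$.
Hence $d:=\sum_id_i$ is positive in the interior of $\omega$, and the Riemann-Roch theorem gives $\dim R_m=d(m)+O(1)$.
Therefore
\[
F(\eta)=3!\int_{m\in\omega,\ \brk{m,\eta}\leq1}d(m)\,dm=\int_\omega d(m)e^{-\brk{m,\eta}}\,dm.
\]
We take $\Sigma=\{(m,y)\mid m\in\omega,\ 0\leq y\leq d(m)\}$ and $\iota(\eta)=(\eta,0)$.
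\end{proof}

\begin{thm}\label{thm:three}
Let $\alpha$ be the local volume of a three-dimensional klt singularity, and let $K$ be its value field.
\begin{enumerate}
\item $K$ is a number field containing $\alpha$, and $\sigma(\alpha)<0$ for every real embedding $\sigma\neq\id$ of $K$.
\item The degree $[K:\Q(\alpha)]$ is odd, and every real conjugate of $\alpha$ other than $\alpha$ is negative.
\item If the rank is two, then $K=\Q(\alpha)$. In particular, $\alpha$ is irrational.
\end{enumerate}
\end{thm}

\begin{proof}
If $r=1$, then $K=\Q$ and $\alpha\in\Q$. So we assume that $r\geq2$.

(1) By Lemma \ref{lem:polyhedral} and Lemma \ref{lem:convex} (1), $\xi$ is a non-degenerate critical point of $F|_{H_\gamma}$.
It is thus an isolated solution of polynomial equations over $\Q$, and its coordinates are algebraic.
By Lemma \ref{lem:alg} (1), we have $\alpha=F(\xi)\in K$.

Let $\sigma:K\hookrightarrow\C$ be an embedding other than $\id$. Since $F$ and $H_\gamma$ are defined over $\Q$, we have the following:
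\begin{itemize}
\item $\sigma(\xi)$ lies on the complexification of $H_\gamma$, and $\sigma(\xi)\neq\xi$,
\item $F$ is regular at $\sigma(\xi)$, with value $\sigma(\alpha)$,
\item $\sigma(\xi)$ is a critical point of $F$ on the complexification of $H_\gamma$.
\end{itemize}
Suppose that $\sigma$ is real. The vector $\zeta:=\xi-\sigma(\xi)$ is not proportional to $\xi$, since it is non-zero and $\brk{\gamma,\zeta}=0$.
The function
\[
f(t)=F(\xi-t\zeta)=V_\Sigma(\iota(\xi)-t\,\iota(\zeta))
\]
has critical points at $0$ and $1$.
By Proposition \ref{prop:crit} (1), we obtain $\sigma(\alpha)=f(1)<0$.

(2) The number of real embeddings of $K$ extending a given real embedding of $\Q(\alpha)$ is congruent to $[K:\Q(\alpha)]$ modulo $2$.
By (1), the inclusion $\Q(\alpha)\subset\R$ has exactly one real extension. Hence $[K:\Q(\alpha)]$ is odd.
It follows that every real embedding of $\Q(\alpha)$ extends to a real embedding of $K$, and we conclude by (1).

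(3) If $r=2$, then $H_\gamma$ is a line. Let $\zeta$ be a real vector spanning its direction.
For any embedding $\sigma\neq\id$ we have $\sigma(\xi)=\xi-t_0\zeta$ with $t_0\in\C\setminus\{0\}$.
Proposition \ref{prop:crit} (2) gives $\sigma(\alpha)\neq\alpha$. Hence $\alpha$ generates $K$.
\end{proof}

\begin{ex}
For the manifold $Y^{2,1}$ of \cite{GMSW1}, one has $a(Y^{2,1})=(46+13\sqrt{13})/324$.
Its conjugate is indeed negative, since $46^2=2116<2197=13^3$.
\end{ex}

\section{Construction of cones with prescribed minimum}\label{sect:constr}

Throughout this section we let $n\in\{3,4\}$. Our goal is the following proposition.

\subsection{A linear family of volume functions}

\begin{prop}\label{prop:cone}
Let $K$ be a real number field, and let $\alpha\in K$ be positive.
If $n=3$, assume that $\sigma(\alpha)\notin\R_{>0}$ for every embedding $\sigma:K\hookrightarrow\C$ other than $\id$.
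Then there are a rational cone $\Sigma\subset\R^n$ containing $\gamma=(1,1,0,\dots,0)$ in its interior, and a generator $\theta>0$ of $K$, such that $\nu(\Sigma,\gamma)=\alpha$ and the minimizer is $(\theta,1,0,\dots,0)/(\theta+1)$.
\end{prop}

We first translate this into a statement about the rational functions
\[
\varphi(u,\tau):=
\begin{cases}
\dfrac{(u+1)^3}{u(u+\tau)} & \text{if } n=3,\\[3mm]
\dfrac{(u+1)^4(2u+\tau)}{u^2(u+\tau)^2} & \text{if } n=4.
\end{cases}
\]
We write $\varphi':=\partial\varphi/\partial u$.

\begin{lem}\label{lem:family}
Let $\mu_1,\dots,\mu_l,\tau_1,\dots,\tau_l\in\Q_{>0}$, with $l\geq1$. Then there is a rational cone $\Sigma\subset\R^n$ satisfying the assumptions of Lemma \ref{lem:convex} (2), for which
\[
\Phi(u)=\sum_{j=1}^l\mu_j\varphi(u,\tau_j).
\]
\end{lem}

\begin{proof}
The function $h(m_1,m_2):=\sum_j\mu_j\min(m_1,m_2/\tau_j)$ is concave and piecewise linear. Put
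\begin{align*}
\Sigma_3&:=\{(m_1,m_2,y)\mid m_1,m_2\geq0,\ 2|y|\leq h(m_1,m_2)\},\\
\Sigma_4&:=\{(m_1,m_2,y,z)\mid(m_1,m_2,y)\in\Sigma_3,\ 2|z|\leq m_1\}.
\end{align*}
These are rational cones satisfying the assumptions of Lemma \ref{lem:convex} (2). For $u>0$, we have
\[
\int_{\R_{\geq0}^2}\min(m_1,m_2/\tau)\,e^{-um_1-m_2}\,dm=\int_0^\infty\frac{e^{-us}}{u}\,e^{-\tau s}\,ds=\frac{1}{u(u+\tau)}.
\]
Hence $V_{\Sigma_3}(u,1,0)=\sum_j\mu_j/(u(u+\tau_j))$.
Since $V_{\Sigma_4}(u,1,0,0)=-\frac{d}{du}V_{\Sigma_3}(u,1,0)$, we can take $\Sigma=\Sigma_n$.
\end{proof}

By Lemma \ref{lem:family} and Lemma \ref{lem:convex} (2), it suffices to find a generator $\theta>0$ of $K$ and $\mu_j,\tau_j\in\Q_{>0}$ such that
\begin{equation}\label{eqn:system}
\sum_j\mu_j\varphi(\theta,\tau_j)=\alpha,\qquad\sum_j\mu_j\varphi'(\theta,\tau_j)=0.
\end{equation}

\subsection{Rationality}

Here we reduce \eqref{eqn:system} to a problem over $\R$.
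Put $d:=[K:\Q]$. Let $S_\R$ be the set of real embeddings of $K$, let $S_\C$ contain one embedding from each pair of conjugate non-real embeddings, and put $S:=S_\R\cup S_\C$. Then
\[
K_\R:=K\otimes_\Q\R=\R^{S_\R}\times\C^{S_\C}.
\]
The $\sigma$-component of $\theta\in K_\R$ is denoted by $\theta_\sigma$.

\begin{dfn}
We say that $\theta\in K_\R$ is \textit{admissible} if $\theta_\id>0$, and the $d$ numbers $\theta_\sigma$ ($\sigma\in S$) and $\overline{\theta_\sigma}$ ($\sigma\in S_\C$) are distinct and non-zero.
For such $\theta$, let $T_\theta$ be the set of $\tau>0$ such that $\theta_\sigma+\tau\neq0$ for all $\sigma\in S$, and put
\[
e_\theta(\tau):=\big(\varphi(\theta,\tau),\varphi'(\theta,\tau)\big)\in K_\R^2,\qquad\tau\in T_\theta.
\]
\end{dfn}

\begin{lem}\label{lem:rational}
Suppose that an admissible $\theta^*\in K_\R$ satisfies the following condition:
\begin{enumerate}
\item[\textbf{(P):}] If $\lambda:K_\R^2\to\R$ is a non-zero linear form such that $\lambda(e_{\theta^*}(\tau))\geq0$ for all $\tau\in T_{\theta^*}$, then $\lambda(\alpha,0)>0$.
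\end{enumerate}
Then \eqref{eqn:system} has a solution in which $\theta>0$ generates $K$ and $\mu_j,\tau_j\in\Q_{>0}$.
\end{lem}

\begin{proof}
Let $C$ be the set of finite non-negative combinations of the vectors $e_{\theta^*}(\tau)$.
By (P) and the separation theorem, $(\alpha,0)$ is an interior point of $C$.
In particular, we can choose a basis $e_{\theta^*}(\tau_1^*),\dots,e_{\theta^*}(\tau_{2d}^*)$ of $K_\R^2$ over $\R$.
If we subtract a small positive multiple of the sum of these vectors from $(\alpha,0)$, we remain in $C$. Hence
\[
(\alpha,0)=\sum_{j=1}^l\mu_j^*e_{\theta^*}(\tau_j^*)
\]
with $l\geq2d$ and all $\mu_j^*>0$.

Since $K$ is dense in $K_\R$, we can choose $\theta\in K$ close to $\theta^*$. Then $\theta$ is admissible, so it is positive and generates $K$.
Choose $\tau_j\in\Q$ close to $\tau_j^*$ for all $j$, and $\mu_j\in\Q$ close to $\mu_j^*$ for $j>2d$.
The equation $(\alpha,0)=\sum_j\mu_je_\theta(\tau_j)$ then determines $\mu_1,\dots,\mu_{2d}$ uniquely, and these are positive by continuity.
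They are rational because all the vectors in this equation lie in the $\Q$-structure $K^2$ of $K_\R^2$.
\end{proof}

\subsection{Positivity}

It remains to find $\theta^*$ satisfying (P). We will use the poles of $\varphi$ as a function of $\tau$. Put
\[
g(u):=(u+1)^n/u,
\]
which is negative on $(-1,0)$.
For fixed $u\neq0,-1$, the only pole of $\varphi(u,\tau)$ and of $\varphi'(u,\tau)$ is at $\tau=-u$. Their leading terms at this pole are, respectively,
\begin{equation}\label{eqn:poles}
\frac{g(u)}{(u+\tau)^{n-2}}\qquad\text{and}\qquad-\frac{(n-2)g(u)}{(u+\tau)^{n-1}}.
\end{equation}

\begin{lem}\label{lem:base}
There are a constant $c>0$ and distinct real numbers $x_\sigma$ \textup{($\sigma\in S$)}, with $x_\id>0$ and $x_\sigma\in(-1,0)$ for $\sigma\neq\id$, such that the function
\[
\Phi_0(u):=c\int_2^3\varphi(u,\tau)\,d\tau
\]
has the following properties.
\begin{enumerate}
\item $\Phi_0(x_\id)=\alpha$ and $\Phi_0'(x_\id)=0$.
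\item If $n=3$, then $\Phi_0(x_\sigma)=\alpha_\sigma$ and $\Phi_0'(x_\sigma)<0$ for $\sigma\in S_\R\setminus\{\id\}$.
\item If $n=4$, then $\Phi_0(x_\sigma)>\alpha_\sigma$ for $\sigma\in S_\R\setminus\{\id\}$.
\end{enumerate}
\end{lem}

\begin{proof}
On $(0,\infty)$ the function $\Phi_0$ is positive and tends to $+\infty$ at both ends.
Let $x_\id$ be a point where it attains its minimum, and choose $c$ so that this minimum is $\alpha$.

Suppose that $n=3$. For $u\in(-1,0)$ and $\tau\in[2,3]$, we have $\varphi<0$ and
\[
\frac{\varphi'}{\varphi}=\frac{3}{u+1}-\frac1u-\frac{1}{u+\tau}>0.
\]
Hence $\Phi_0'<0$ on $(-1,0)$, and $\Phi_0$ maps this interval onto $(-\infty,0)$.
By assumption, no embedding other than $\id$ fixes $\alpha$, so that $K=\Q(\alpha)$.
Thus the $\alpha_\sigma$ with $\sigma\in S_\R\setminus\{\id\}$ are distinct negative numbers, and (2) determines distinct $x_\sigma$.

If $n=4$, then $\Phi_0(u)\to+\infty$ as $u\to-0$, and we take distinct $x_\sigma$ close to $0$.
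In both cases, the $x_\sigma$ with $\sigma\in S_\C$ can be any further distinct points of $(-1,0)$.
\end{proof}

The next lemma deals with the non-real embeddings.

\begin{lem}\label{lem:complex}
Let $\varepsilon\in\{\pm1\}$ and $p,q\in\C$. Suppose that
\[
W(t):=\re\left(\frac{p}{(t+i\varepsilon)^{n-2}}-\frac{(n-2)q}{(t+i\varepsilon)^{n-1}}\right)\leq0
\]
for all $t\in\R$, and that $(p,q)\neq(0,0)$. Then $n=3$, $\re p=0$, and $\varepsilon\im p<0$.
\end{lem}

\begin{proof}
As a rational function of $t$, $W$ has a pole at $-i\varepsilon$. In particular, it is not identically zero.
Recall that $\int_\R(t+i\varepsilon)^{-k}\,dt=0$ for $k\geq2$.
If $n=4$, this gives $\int_\R W(t)\,dt=0$, which is impossible. Hence $n=3$.
Since $tW(t)\to\re p$ as $t\to\pm\infty$, we have $\re p=0$. Then
\[
0>\int_\R W(t)\,dt=\int_\R\frac{\varepsilon\im p}{t^2+1}\,dt=\pi\varepsilon\im p.\qedhere
\]
\end{proof}

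\begin{proof}[Proof of Proposition \ref{prop:cone}]
Take $c$ and $x_\sigma$ as in Lemma \ref{lem:base}. For $\sigma\in S_\C$ we choose $\varepsilon_\sigma\in\{\pm1\}$ as follows.
If $n=3$, then $\alpha_\sigma\notin\R$ because $K=\Q(\alpha)$, and we let $\varepsilon_\sigma$ be the sign of $\im\alpha_\sigma$. If $n=4$, we put $\varepsilon_\sigma:=1$.
For $\delta>0$, define an admissible element $\theta^\delta\in K_\R$ by
\[
\theta^\delta_\sigma:=
\begin{cases}
x_\sigma & \text{if }\sigma\in S_\R,\\
x_\sigma+i\varepsilon_\sigma\delta & \text{if }\sigma\in S_\C.
\end{cases}
\]
By Lemma \ref{lem:rational}, it suffices to show that $\theta^\delta$ satisfies (P) for some $\delta$.

Suppose not. Then for every $\delta>0$ there is a non-zero linear form $\lambda^\delta$ such that
\[
L^\delta(\tau):=\lambda^\delta(e_{\theta^\delta}(\tau))\geq0\quad\text{for all }\tau\in T_{\theta^\delta},\qquad\lambda^\delta(\alpha,0)\leq0.
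\]
We write it as
\[
\lambda^\delta(z,w)=\sum_{\sigma\in S_\R}\big(p^\delta_\sigma z_\sigma+q^\delta_\sigma w_\sigma\big)+\sum_{\sigma\in S_\C}\re\big(p^\delta_\sigma z_\sigma+\delta\,q^\delta_\sigma w_\sigma\big),
\]
with real coefficients for $\sigma\in S_\R$ and complex coefficients for $\sigma\in S_\C$. Note the factor $\delta$ in the last term.
We normalize $\lambda^\delta$ so that $\sum_{\sigma\in S}(|p^\delta_\sigma|^2+|q^\delta_\sigma|^2)=1$.
Along a suitable sequence $\delta\to0$, the coefficients converge to numbers $p_\sigma,q_\sigma$ which are not all zero, and
\begin{equation}\label{eqn:neg}
\sum_{\sigma\in S}\re(p_\sigma\alpha_\sigma)\leq0.
\end{equation}
Put
\[
E_\sigma:=
\begin{cases}
p_\sigma\big(\alpha_\sigma-\Phi_0(x_\sigma)\big)-q_\sigma\Phi_0'(x_\sigma) & \text{if }\sigma\in S_\R,\\
\re\big(p_\sigma(\alpha_\sigma-\Phi_0(x_\sigma))\big) & \text{if }\sigma\in S_\C.
\end{cases}
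\]

\vspace{2mm}
\noindent
\textbf{Step 1.} We show that $E_\sigma\geq0$ for $\sigma\in S_\R$.
We have $E_\id=0$ by Lemma \ref{lem:base} (1), so let $\sigma\neq\id$.
For fixed $\delta$, the function $L^\delta$ is non-negative on both sides of $\tau=-x_\sigma>0$, and only the $\sigma$-terms are singular there. We use \eqref{eqn:poles} and $g(x_\sigma)<0$.

If $n=3$, then the coefficient $-q^\delta_\sigma g(x_\sigma)$ of the double pole is non-negative. Hence $q_\sigma\geq0$, and $E_\sigma\geq0$ by Lemma \ref{lem:base} (2).
If $n=4$, then the triple pole must be absent, i.e., $q^\delta_\sigma=0$. The coefficient $p^\delta_\sigma g(x_\sigma)$ of the double pole is then non-negative.
Hence $q_\sigma=0$ and $p_\sigma\leq0$, and $E_\sigma\geq0$ by Lemma \ref{lem:base} (3).

\vspace{2mm}
\noindent
\textbf{Step 2.} We show that $E_\sigma\geq0$ for $\sigma\in S_\C$, with equality only if $p_\sigma=q_\sigma=0$.
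Fix $t\in\R$, and put $\tau=-x_\sigma+\delta t$. For small $\delta$ this belongs to $T_{\theta^\delta}$, and $\theta^\delta_\sigma+\tau=\delta(t+i\varepsilon_\sigma)$.
The terms of $L^\delta(\tau)$ coming from the other embeddings remain bounded as $\delta\to0$, because the numbers in Lemma \ref{lem:base} are distinct. Therefore
\[
0\leq\lim_{\delta\to0}\delta^{n-2}L^\delta(-x_\sigma+\delta t)=g(x_\sigma)\re\left(\frac{p_\sigma}{(t+i\varepsilon_\sigma)^{n-2}}-\frac{(n-2)q_\sigma}{(t+i\varepsilon_\sigma)^{n-1}}\right).
\]
If $(p_\sigma,q_\sigma)\neq(0,0)$, then Lemma \ref{lem:complex} shows that $n=3$ and
\[
E_\sigma=-\im p_\sigma\cdot\im\alpha_\sigma=-\varepsilon_\sigma\im p_\sigma\cdot|\im\alpha_\sigma|>0.
\]

\vspace{2mm}
\noindent
\textbf{Step 3.} For $\tau\in[2,3]$, we have
\[
0\leq\lim_{\delta\to0}L^\delta(\tau)=L(\tau):=\sum_{\sigma\in S}\re(p_\sigma)\varphi(x_\sigma,\tau)+\sum_{\sigma\in S_\R}q_\sigma\varphi'(x_\sigma,\tau).
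\]
By the definitions of $\Phi_0$ and $E_\sigma$,
\[
\sum_{\sigma\in S}\re(p_\sigma\alpha_\sigma)=c\int_2^3L(\tau)\,d\tau+\sum_{\sigma\in S}E_\sigma.
\]
Every term on the right is non-negative, so by \eqref{eqn:neg} they all vanish.
By Step 2, we get $p_\sigma=q_\sigma=0$ for $\sigma\in S_\C$.
Moreover, the rational function $L$ vanishes on $[2,3]$, and hence identically.
Applying \eqref{eqn:poles} at $\tau=-x_\sigma$, we find $q_\sigma=0$ and then $p_\sigma=0$ for each $\sigma\in S_\R$.
Thus all the coefficients vanish, which is a contradiction.
\end{proof}

\section{Values of the volumes}\label{sect:values}

\subsection{Klt singularities}

We can now prove \eqref{eqn:main}, in the following more precise form.

\begin{thm}\label{thm:main}
Let $n\geq1$, and let $\alpha$ be a positive real number. The following conditions are equivalent:
\begin{enumerate}
\item[\textup{(i)}] A rational multiple of $\alpha$ is the local volume of an $n$-dimensional klt singularity.
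\item[\textup{(ii)}] The number $\alpha$ is algebraic. In addition, if $n\leq2$ it is rational, and if $n=3$ all its real conjugates other than itself are negative.
\end{enumerate}
Suppose that $n\geq3$ and that these conditions hold. Put $K=\Q(\alpha)$ if $n=3$, and let $K$ be any real number field containing $\alpha$ if $n\geq4$.
Then for every sufficiently divisible integer $k>0$, there is an $n$-dimensional Gorenstein toric singularity of rank at most two with local volume $\alpha/k$ and value field $K$.
\end{thm}

\begin{proof}
The implication (i) $\Rightarrow$ (ii) follows from Lemma \ref{lem:alg} (2) and Theorem \ref{thm:three} (2).
The converse is clear for $n\leq2$, so it remains to prove the last assertion.

Let $n\in\{3,4\}$. Then $(K,\alpha)$ satisfies the assumptions of Proposition \ref{prop:cone}, and we apply Lemma \ref{lem:lattice} to the resulting pair $(\Sigma,\gamma)$.
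The coordinates of the minimizer generate $K$, and at most two of them are non-zero. This gives the value field and the bound on the rank.

Let $n>4$. Take $(\Sigma,\gamma)$ in $\R^4$ as above, with minimizer $\xi$, and put
\[
\Sigma':=\Sigma\times\R_{\geq0}^{n-4},\qquad\gamma':=(\gamma,1,\dots,1).
\]
The points of $(\Sigma')^+\cap H_{\gamma'}$ are the $(s\eta,t_5,\dots,t_n)$ with $\eta\in\Sigma^+\cap H_\gamma$, $s,t_j>0$, and $s+\sum_jt_j=1$.
The value of $V_{\Sigma'}$ at such a point is $V_\Sigma(\eta)/(s^4t_5\cdots t_n)$.
By the inequality of arithmetic and geometric means, the minimizer is $(4\xi,1,\dots,1)/n$, and $\nu(\Sigma',\gamma')=n^n\alpha/4^4$.
The coordinates of this minimizer have the same $\Q$-span as those of $\xi$. We conclude again by Lemma \ref{lem:lattice}.
\end{proof}

\begin{cor}\label{cor:fields}
Every real number field is generated by the local volume of a three-dimensional Gorenstein toric singularity.
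\end{cor}

\begin{proof}
Since $K$ is dense in $K_\R$, there is a positive $\alpha\in K$ such that $\re\sigma(\alpha)<0$ for all embeddings $\sigma\neq\id$.
This element generates $K$ and satisfies condition (ii) of Theorem \ref{thm:main}.
\end{proof}

\subsection{Sasaki-Einstein manifolds}

Theorem \ref{thm:three} and Theorem \ref{thm:SE} (1) give the following.

\begin{cor}\label{cor:five}
Let $L$ be a Sasaki-Einstein five-manifold. Then all real conjugates of $a(L)=\Vol(L)/\pi^3$ other than itself are negative. If $\rank(L)=2$, then $a(L)$ is irrational.
\end{cor}

We now show that the last assertion fails in dimension seven. For $\lambda_1,\lambda_2\in\Q\cap(0,1)$, put
\begin{align*}
\ell_j(m)&:=\lambda_jm_1+(1-\lambda_j)m_2\qquad(j=1,2),\\
\Sigma_\lambda&:=\{(m_1,m_2,y_1,y_2)\mid m_1,m_2\geq0,\ |y_1|\leq\ell_1(m),\ |y_2|\leq\ell_2(m)\},
\end{align*}
and $\gamma:=(1,1,0,0)$. Let $D$ be the least common denominator of $2\lambda_1$ and $2\lambda_2$.

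\begin{lem}\label{lem:smooth}
There is a Sasaki-Einstein seven-manifold $L_\lambda$ such that
\[
a(L_\lambda)=\frac{\nu(\Sigma_\lambda,\gamma)}{4^4D},
\]
and whose rank is the dimension of the $\Q$-span of the coordinates of the minimizer of $(\Sigma_\lambda,\gamma)$.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_4$ be the standard basis. The normalized facet normals of $\Sigma_\lambda$ are $e_1$, $e_2$, and
\[
v_j^\pm:=\lambda_je_1+(1-\lambda_j)e_2\pm e_{j+2}\qquad(j=1,2).
\]
The cone $\Sigma_\lambda$ has eight rays. Each of them lies on exactly three facets, whose normals are $e_k,v_1^\pm,v_2^\pm$ for some $k\in\{1,2\}$ and some choice of the two signs.

Put $w:=(e_1-e_2)/D$, and let $N$ be the lattice with basis $w,e_2,v_1^+,v_2^+$. We have
\[
e_1=e_2+Dw,\qquad v_j^++v_j^-=2e_2+2\lambda_jD\,w.
\]
Hence $N$ is adapted, and each of the eight triples forms a basis of $N$ together with $w$.
Therefore $X_N$ is smooth away from its fixed point.
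Since $\covol(N)=1/D$, the lemma follows from Theorem \ref{thm:SE} and Section \ref{subsect:toric}.
\end{proof}

The manifolds $L_\lambda$ are lens space bundles over $S^2\times S^2$, of the type considered in \cite{GMSW2}, \cite{CLPV}. What matters for us is the choice of the parameters.

\begin{lem}\label{lem:param}
Let $s\in\Q$ be such that $3/5<s<3/4$ and $75s^4-171s^2+81$ is a square in $\Q$. Put
\[
A:=s(3-4s)^2(5s+3),\quad B:=(9-16s^2)(9-10s^2),\quad C:=s(3+4s)^2(5s-3),
\]
and $\rho:=A+2B+C$.
\begin{enumerate}
\item There are $\lambda_1,\lambda_2\in\Q\cap(0,1)$ such that $Cm_1^2+2Bm_1m_2+Am_2^2=\rho\,\ell_1(m)\ell_2(m)$.
\item We have $\nu(\Sigma_\lambda,\gamma)=864/(\rho s^2)$, and this is at most $128$.
\item The minimizer is $(\theta,1,0,0)/(\theta+1)$, where $\Q(\theta)=\Q(\sqrt{9-15s^2})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The numbers $A,B,C$ are positive, and
\[
B^2-AC=(9-16s^2)^2(75s^4-171s^2+81)
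\]
is a square. Hence the quadratic form is a product of two linear forms with positive rational coefficients. Its value at $(1,1)$ is $\rho$.

(2), (3) We use Lemma \ref{lem:convex} (2). Here we have
\[
\Phi(u)=4(u+1)^4\int_{\R_{\geq0}^2}\ell_1(m)\ell_2(m)e^{-um_1-m_2}\,dm=\frac{8(u+1)^4(Au^2+Bu+C)}{\rho u^3}.
\]
Put
\begin{align*}
Q_1(u)&:=s(4s-3)u^2+(8s^2-6)u+s(4s+3),\\
Q_2(u)&:=s(5s+3)u^2+(10s^2-3)u+s(5s-3).
\end{align*}
By expanding both sides, we obtain the polynomial identity
\[
s^2(u+1)^4(Au^2+Bu+C)=108u^3+Q_1(u)^2Q_2(u).
\]
Therefore
\[
\Phi(u)=\frac{8}{\rho s^2}\left(108+\frac{Q_1(u)^2Q_2(u)}{u^3}\right).
\]
All the coefficients of $Q_2$ are positive.
The leading coefficient of $Q_1$ is negative and its constant term is positive, so $Q_1$ has a positive root $\theta$.
Hence $\Phi$ attains its minimum on $(0,\infty)$ at $\theta$, and $\Phi(\theta)=864/(\rho s^2)\leq\Phi(1)\leq128$.
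Finally, the discriminant of $Q_1$ is $4(9-15s^2)$.
\end{proof}

\begin{thm}\label{thm:seven}
There are infinitely many pairwise non-isometric Sasaki-Einstein seven-manifolds $L$ such that $\rank(L)=2$ and $a(L)\in\Q$.
\end{thm}

\begin{proof}
Let $E$ be the smooth projective model of the genus one curve
\[
y^2=75s^4-171s^2+81,
\]
with origin $(0,9)$. It has the rational point
\[
P:=\left(\frac{156}{235},\frac{49653}{11045}\right),
\]
whose $s$-coordinate lies in $(3/5,3/4)$.
The map $(s,y)\mapsto(75s^2,75sy)$ sends $E$ onto the elliptic curve $Y^2=X^3-171X^2+6075X$.
It sends the origin to the $2$-torsion point $(0,0)$, and $P$ to a point with $X=73008/2209\notin\Z$.
By the Nagell-Lutz theorem, the latter point has infinite order, and hence so does $P$.
Since the group $E(\R)$ is compact, the multiples of $P$ accumulate at $P$.
Thus infinitely many $s$ satisfy the assumptions of Lemma \ref{lem:param}.

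Adjoining $\sqrt{9-15s^2}$ to the function field of $E$ gives a $(\Z/2\Z)^2$-cover of the $s$-line branched at six points. This curve has genus three.
By Faltings' theorem \cite{Fal}, it has finitely many rational points, and so $9-15s^2$ is a square for only finitely many of the above $s$.
For each of the remaining $s$, Lemma \ref{lem:smooth} and Lemma \ref{lem:param} give a manifold $L_\lambda$ of rank two such that $a(L_\lambda)$ is rational and $a(L_\lambda)\leq1/(2D)$.

The ratio $A/C=(1-\lambda_1)(1-\lambda_2)/(\lambda_1\lambda_2)$ is a non-constant rational function of $s$.
Hence infinitely many pairs $(\lambda_1,\lambda_2)$ occur, and $D$ is unbounded.
Consequently these manifolds have infinitely many distinct volumes.
\end{proof}

\begin{ex}
For $s=156/235$ we find
\[
\lambda_1=\frac{4430}{16013},\qquad\lambda_2=\frac{5759}{5921},\qquad D=16013\cdot5921=31\cdot67\cdot191\cdot239.
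\]
Since $9-15s^2=(3/235)^2\cdot14665$, the value field is $\Q(\sqrt{14665})$, and $L_\lambda$ is irregular. On the other hand,
\[
a(L_\lambda)=\frac{5^5\cdot47^6}{2^8\cdot3^3\cdot13^2\cdot D^2}.
\]
\end{ex}

\begin{rmk}
We leave two questions open.
\begin{enumerate}
\item The singularities constructed in Theorem \ref{thm:main} need not be isolated. We do not know whether every class in \eqref{eqn:main} is realized by a smooth Sasaki-Einstein manifold.
\item We do not know whether a Sasaki-Einstein five-manifold of rank three can have rational $a(L)$. By Theorem \ref{thm:three} (1), the value field of its cone would have exactly one real embedding.
\end{enumerate}
\end{rmk}

\end{document}
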